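\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Critical points for Hamming graphs via vertex deletion]
{Percolation critical points for Hamming graphs\\ via vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider bond percolation on the Hamming graph $H(d,n)$, which has $V=n^d$ vertices of degree $m=d(n-1)$. Federico, van der Hofstad, den Hollander and Hulshof proved that, for fixed $d\ge2$, its critical point satisfies
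\[
p_c^{(d)}=\frac1m+\frac{2d^2-1}{2(d-1)^2}\,\frac1{m^2}+O(m^{-3})+O(m^{-1}V^{-1/3}).
\]
We give a short proof of this theorem. Deleting one or two vertices from the graph yields two exact identities for the cluster of a vertex, and Taylor expansion of these identities gives the upper and the lower bound at the same time. The only result used without proof is the tree-graph inequality for three and four points.
\end{abstract}

\maketitle

\noindent{\small{\it MSC 2020.} 60K35, 05C80, 82B43.

\noindent{\it Keywords and phrases.} Hamming graph, percolation, critical point, susceptibility, Wald identity.}

\section{Introduction and main result}

\subsection{Percolation on the Hamming graph}

Fix an integer $d\ge2$. For $n\ge2$, the \emph{Hamming graph} $H(d,n)$ is the graph on $\Vcal:=\{0,\dots,n-1\}^d$ in which two vertices are adjacent when they differ in a single coordinate. It is vertex transitive, with $V:=n^d$ vertices of degree $m:=d(n-1)$. Under $\P_p$ its edges are \emph{open} independently with probability $p$, and \emph{closed} otherwise. The \emph{cluster} $\C(x)$ is the set of vertices joined to $x$ by an open path, including $x$ itself. The \emph{susceptibility} is
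\begin{equation}
\chi(p):=\E_p[|\C(x)|],
\end{equation}
which is the same for all $x$. It increases continuously and strictly from $\chi(0)=1$ to $\chi(1)=V$.

\subsection{Critical window}

On a finite graph the phase transition is spread over an interval of values of $p$, the \emph{critical window}. Following Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS1}, for $\theta\in(0,\infty)$ and $n$ large we define $p_c^{(d)}(\theta)\in(0,1)$ by
\begin{equation}\label{e:pcdef}
\chi\big(p_c^{(d)}(\theta)\big)=\theta V^{1/3}.
\end{equation}
It follows from \cite{BCHSS1,BCHSS2} that the window around this point has width of order $m^{-1}V^{-1/3}$, and that $p_c^{(d)}(\theta)=m^{-1}+O(m^{-2})+O(m^{-1}V^{-1/3})$. This locates the window for $d=2,3$, but in higher dimensions the $m^{-2}$ term has to be computed.

\subsection{Expansion of the critical point}

That computation was carried out by Federico, van der Hofstad, den Hollander and Hulshof \cite[Theorem 1.1]{FHHH}. The purpose of this paper is to give a simpler proof of their result:

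\begin{thm}[Second-order expansion of the critical point]\label{thm-pc}
Fix $d\ge2$ and $\theta\in(0,\infty)$. As $n\to\infty$,
\begin{equation}\label{e:pc}
p_c^{(d)}(\theta)=m^{-1}+\frac{2d^2-1}{2(d-1)^2}\,m^{-2}+O(m^{-3})+O(m^{-1}V^{-1/3}),
\end{equation}
with implied constants that depend only on $d$ and $\theta$.
\end{thm}

The proof in \cite{FHHH} treats the two bounds by different methods. For the lower bound, the cluster is explored line by line and dominated by a branching process. This requires the susceptibility of the subcritical Erd\H{o}s--R\'enyi random graph to second order, which is obtained from a coupling with a branching random walk. For the upper bound, the coefficients of the lace expansion of \cite{BCHSS2} are estimated with the help of the triangle condition and the mixing estimates of van der Hofstad and Nachmias \cite{HN}. This works for small $\theta$, and general $\theta$ is reached through \cite{BCHSS1}. R\'ath \cite{Rath} later gave a short derivation of the Erd\H{o}s--R\'enyi input. We are not aware of a simplification of the remaining steps. Our proof uses none of these ingredients.

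\subsection{Expansion of the susceptibility}

We deduce Theorem~\ref{thm-pc} from an approximate equation for $\chi(p)$. Put
\begin{equation}\label{e:psi}
\lambda_0:=\frac{d+1}{d^2}\in\Big(\frac1d,\frac34\Big],
\qquad
\psi(\lambda):=\frac{d\lambda(2-\lambda)}{2(1-\lambda)^2}.
\end{equation}

\begin{thm}[Equation for the susceptibility]\label{thm-chi}
Let $d,n\ge2$, $\lambda\in[0,\lambda_0]$ and $p=1-\e^{-\lambda/n}$. Then
\begin{equation}\label{e:chi}
\frac1{\chi(p)}=1-d\lambda+\frac{\psi(\lambda)}n+O\Big(\frac1{n^2}+\frac{\chi(p)^2}{V}\Big),
\end{equation}
with an implied constant that depends only on $d$.
\end{thm}

No smallness of $\chi(p)^3/V$ is assumed here, which is why all values of $\theta$ can be treated at once.

\subsection{Method and related work}

Deleting vertices from a graph changes the law of a cluster by an explicit density. This provides random variables $\xi_v$, one for each vertex, that have known means and are pairwise orthogonal (Lemma~\ref{lem-del}). Summing them over the whole graph gives one equation between $\chi(p)$ and a second moment $Q$. Summing them over a line and squaring gives another. Theorem~\ref{thm-chi} follows by eliminating $Q$.

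The deletion identity is not new. It is a form of the Wald identity for the final size of an epidemic (see Ball \cite{Ball}), and it is essentially the formula of R\'ath \cite[Section 2]{Rath} for the stochastic block model, taken with one vertex per block. The closest precedent for our argument is \cite[Section 3]{Rath}, where the cases of one and two deleted vertices are expanded, with the same parametrization of $p$, to compute the susceptibility of the subcritical complete graph. The insight that the $m^{-2}$ term comes from what happens inside single lines is from \cite{FHHH}. What we add is the use of the identity, line by line, on the \emph{critical} Hamming graph, together with an elementary remainder bound that remains effective throughout the critical window.

\subsection{Outline}

In Section~\ref{sect-red} we state the two equations and the remainder bound, and deduce Theorems~\ref{thm-chi} and \ref{thm-pc}. The equations are proved in Section~\ref{sect-eq} and the remainder bound in Section~\ref{sect-rem}.

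\section{The critical point via two moment equations}\label{sect-red}

Except in Section~\ref{ssect-pc}, we assume from now on that $\lambda\in[0,\lambda_0]$ and $p=1-\e^{-\lambda/n}$, and all implied constants depend only on $d$. We abbreviate $\chi=\chi(p)$.

\subsection{Line and plane counts}

A \emph{$k$-flat} is a subset of $\Vcal$ obtained by fixing the values of $d-k$ of the coordinates. There are $\binom dk V/n^k$ such sets, each of size $n^k$. The $1$-flats are called \emph{lines} and denoted by $\ell$, and the $2$-flats are called \emph{planes} and denoted by $\pi$.

Let $o$ be a uniformly chosen vertex, independent of the edges, and let $\E$ denote expectation over both $o$ and the edges. Write $\C:=\C(o)$, and $X_F:=|\C\cap F|$ for a flat $F$. Then $\E[|\C|]=\chi$. Define
\begin{equation}
Q:=\E\Big[\sum_\ell X_\ell^2\Big],
\qquad
R:=\E\Big[\sum_\ell X_\ell^3+\sum_\pi X_\pi^2\Big],
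\end{equation}
and note that $Q\le R$.

\begin{prop}[Moment equations]\label{prop-eq}
We have
\begin{align}
1&=(1-d\lambda)\chi+\frac{\lambda(2-\lambda)}{2n}\,Q+O(R/n^2),\label{e:first}\\
(1-\lambda)^2Q&=d\chi+O(R/n).\label{e:second}
\end{align}
\end{prop}

\begin{prop}[Remainder bound]\label{prop-rem}
If $\chi^2\le V$, then $R/\chi=O(1+n^2\chi^2/V)$.
\end{prop}

\subsection{Proof of the equation for the susceptibility}

\begin{proof}[Proof of Theorem~\ref{thm-chi} subject to Propositions~\ref{prop-eq} and \ref{prop-rem}]
If $\chi^2>V$, then \eqref{e:chi} is trivial, because $1/\chi$, $\lambda$ and $\psi(\lambda)$ are bounded. Otherwise, solve \eqref{e:second} for $Q$, using $\lambda\le3/4$, and insert the result in \eqref{e:first}. This gives
\[
1=\Big(1-d\lambda+\frac{\psi(\lambda)}n\Big)\chi+O(R/n^2).
\]
Divide by $\chi$ and apply Proposition~\ref{prop-rem}.
\end{proof}

\subsection{Proof of the expansion of the critical point}\label{ssect-pc}

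\begin{proof}[Proof of Theorem~\ref{thm-pc}]
In this proof constants may also depend on $\theta$. Write $p_c^{(d)}(\theta)=1-\e^{-\lambda_c/n}$ and $\vep:=n^{-2}+V^{-1/3}$. Apply Theorem~\ref{thm-chi} with $\lambda=\min\{\lambda_c,\lambda_0\}$. By monotonicity $\chi\le\theta V^{1/3}$, so the error in \eqref{e:chi} is $O(\vep)$. If $\lambda=\lambda_0$, then the right-hand side of \eqref{e:chi} equals $-1/d+o(1)$, while the left-hand side is positive. Hence $\lambda=\lambda_c$ for $n$ large. Then $1/\chi=O(\vep)$ by \eqref{e:pcdef}, and so
\[
d\lambda=1+\frac{\psi(\lambda)}n+O(\vep).
\]
In particular, $\lambda=1/d+O(n^{-1}+\vep)$. As $\psi$ is Lipschitz on $[0,3/4]$, we may replace $\psi(\lambda)$ in the last display by $\psi(1/d)=d(2d-1)/(2(d-1)^2)$. Therefore
\begin{align*}
m\,p_c^{(d)}(\theta)
&=d(n-1)\big(1-\e^{-\lambda/n}\big)
=d\lambda-\frac1n\Big(d\lambda+\frac{d\lambda^2}2\Big)+O(n^{-2})\\
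&=1+\frac1n\Big(\frac{d(2d-1)}{2(d-1)^2}-1-\frac1{2d}\Big)+O(\vep)
=1+\frac{2d^2-1}{2(d-1)^2}\,\frac1{dn}+O(\vep).
\end{align*}
Since $1/(dn)=1/m+O(n^{-2})$, division by $m$ gives \eqref{e:pc}.
\end{proof}

\section{The moment equations via vertex deletion}\label{sect-eq}

In this section we prove Proposition~\ref{prop-eq}. Section~\ref{ssect-del} contains the exact identities, which we expand in Sections~\ref{ssect-first} and \ref{ssect-second}.

\subsection{The deletion identity}\label{ssect-del}

For $v\in\Vcal$, let $N_v$ be the number of neighbours of $v$ in $H(d,n)$ that belong to $\C$, and put
\begin{equation}
\xi_v:=1-\one_{\{v\notin\C\}}(1-p)^{-N_v}.
\end{equation}

\begin{lem}[Means and orthogonality]\label{lem-del}
We have $\E[\sum_v\xi_v]=1$, and $\E[\xi_v\xi_w]=0$ for all $v\ne w$.
\end{lem}

\begin{proof}
Condition on $o$. Let $S\subset\Vcal\setminus\{o\}$, and let $\C'$ be the cluster of $o$ after the vertices of $S$ have been deleted. For $U\subset\Vcal\setminus S$, let $e(U,S)$ be the number of edges of $H(d,n)$ between $U$ and $S$. We have $\C=U$ if and only if $\C'=U$ and all these edges are closed. The last two events are independent, and $\sum_{v\in S}N_v=e(U,S)$ when $\C=U$. Hence
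\[
\E_p\Big[\prod_{v\in S}(1-\xi_v)\Big]
=\sum_{U\subset\Vcal\setminus S}\P_p(\C=U)\,(1-p)^{-e(U,S)}
=\sum_{U\subset\Vcal\setminus S}\P_p(\C'=U)=1.
\]
Taking $S=\{v\}$ gives $\E_p[\xi_v]=0$ for $v\ne o$. Taking $S=\{v,w\}$ then gives $\E_p[\xi_v\xi_w]=0$ for distinct $v,w\ne o$. Since $\xi_o=1$, both claims follow.
\end{proof}

To expand these identities, put $u(x):=\e^{\lambda x/n}-1$. Then $\xi_v=1$ for $v\in\C$, while
\begin{equation}\label{e:xi}
\xi_v=-u(N_v)\quad\text{and}\quad N_v=\sum_{\ell\ni v}X_\ell\qquad\text{for }v\notin\C.
\end{equation}
On $[0,dn]$ we have $u'(x)=O(1/n)$ and $u(x)=O(x/n)$. Moreover, Taylor's formula gives
\begin{equation}\label{e:taylor}
(n-x)\,u(x)=\lambda x-\frac{\lambda(2-\lambda)}{2n}\,x^2+O(x^3/n^2),\qquad 0\le x\le n.
\end{equation}

\subsection{Summing over the graph: proof of \eqref{e:first}}\label{ssect-first}

For $v\notin\C$, since each $u(X_\ell)=O(X_\ell/n)$ is bounded,
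\[
u(N_v)=\prod_{\ell\ni v}\big(1+u(X_\ell)\big)-1
=\sum_{\ell\ni v}u(X_\ell)+O\Big(n^{-2}\sum_{\{\ell,\ell'\}\colon\ell\cap\ell'=\{v\}}X_\ell X_{\ell'}\Big).
\]
We sum this over $v\notin\C$. A line $\ell$ contains $n-X_\ell$ such vertices. Two crossing lines lie in a unique plane, and the sum of $X_\ell X_{\ell'}$ over the crossing pairs in a plane $\pi$ equals $X_\pi^2$. Thus
\[
\sum_v\xi_v=|\C|-\sum_\ell(n-X_\ell)\,u(X_\ell)+O\Big(n^{-2}\sum_\pi X_\pi^2\Big).
\]
Insert \eqref{e:taylor}, use $\sum_\ell X_\ell=d|\C|$, and take expectations. The left-hand side has mean $1$ by Lemma~\ref{lem-del}, so we obtain \eqref{e:first}. \qed

\subsection{Summing over a line: proof of \eqref{e:second}}\label{ssect-second}

Put $\eta_\ell:=\sum_{v\in\ell}\xi_v$. We compute $\E[\sum_\ell\eta_\ell^2]$ in two ways. First, \eqref{e:xi} gives $\xi_v^2=O(n^{-2}\sum_{\ell\ni v}X_\ell^2)$ for $v\notin\C$. By the orthogonality in Lemma~\ref{lem-del},
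\begin{equation}\label{e:way1}
\E\Big[\sum_\ell\eta_\ell^2\Big]=d\,\E\Big[\sum_v\xi_v^2\Big]=d\chi+O(Q/n).
\end{equation}

Second, put $S_\ell:=\sum_{\pi\supset\ell}X_\pi$. For $v\in\ell\setminus\C$, the difference $N_v-X_\ell\ge0$ is the sum of $X_{\ell'}$ over the lines $\ell'$ that cross $\ell$ at $v$. The lines that cross $\ell$ inside a plane $\pi\supset\ell$ partition $\pi$, so $\sum_{v\in\ell\setminus\C}(N_v-X_\ell)\le S_\ell$. Using $u'=O(1/n)$ and then \eqref{e:taylor}, we get
\[
\eta_\ell=X_\ell-(n-X_\ell)\,u(X_\ell)+O(S_\ell/n)
=(1-\lambda)X_\ell+O\big((X_\ell^2+S_\ell)/n\big).
\]
Since $X_\ell\le n$, squaring yields
\[
\eta_\ell^2=(1-\lambda)^2X_\ell^2+O\big(n^{-1}X_\ell^3+n^{-1}X_\ell S_\ell+n^{-2}S_\ell^2\big).
\]
Each line lies in $d-1$ planes, and each plane is covered exactly twice by its $2n$ lines. Hence $\sum_\ell X_\ell S_\ell=2\sum_\pi X_\pi^2$ and, by Cauchy--Schwarz, $\sum_\ell S_\ell^2\le2(d-1)n\sum_\pi X_\pi^2$. It follows that
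\begin{equation}\label{e:way2}
\E\Big[\sum_\ell\eta_\ell^2\Big]=(1-\lambda)^2Q+O(R/n).
\end{equation}
Comparing \eqref{e:way1} with \eqref{e:way2}, and recalling that $Q\le R$, we obtain \eqref{e:second}. \qed

\section{The remainder bound via tree graphs}\label{sect-rem}

In this section we prove Proposition~\ref{prop-rem}. In Section~\ref{ssect-flat} we bound connections to a flat, and in Section~\ref{ssect-tree} we pass to higher moments.

\subsection{Connections to a flat}\label{ssect-flat}

Let $T$ be the matrix with entries $T(x,y):=\P_p(y\in\C(x))$. It is symmetric, and its rows sum to $\chi$. With $T^j$ the $j$-th matrix power, define
\begin{equation}
b_{j,k}:=\max\big\{(T^j\one_F)(x)\colon x\in\Vcal,\ F\text{ a $k$-flat}\big\}.
\end{equation}
The next lemma expresses that percolation inside a proper flat is uniformly subcritical for $\lambda\le\lambda_0$.

\begin{lem}[Sums over flats]\label{lem-flat}
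For $0\le j\le2$ and $1\le k\le d$, we have $b_{j,k}=O(1+n^k\chi^j/V)$.
\end{lem}

\begin{proof}
Clearly $b_{0,k}=1$ and $b_{j,d}=\chi^j$, so let $j\ge1$ and $k<d$. If $y\in\C(x)\setminus\{x\}$, then for some neighbour $z$ of $y$ the edge $\{z,y\}$ is open and $x$ is connected to $z$ without this edge. Hence $T\le I+pTA$ entrywise, where $A$ is the adjacency matrix of $H(d,n)$. Consequently $T^j\le T^{j-1}+pT^jA$.

Let $F$ be a $k$-flat. A vertex of $F$ has $k(n-1)$ neighbours in $F$. A vertex outside $F$ has one neighbour in $F$ if it lies in a $(k+1)$-flat $F'\supset F$, and none otherwise. Thus
\[
A\one_F\le kn\,\one_F+\sum_{F'\supset F}\one_{F'},
\]
where the sum has $d-k$ terms. Since $p\le\lambda/n\le1/n$ and $k\lambda\le(d-1)\lambda_0=1-d^{-2}$, we obtain
\[
b_{j,k}\le b_{j-1,k}+(1-d^{-2})\,b_{j,k}+\frac dn\,b_{j,k+1}.
\]
That is, $b_{j,k}\le d^2b_{j-1,k}+d^3n^{-1}b_{j,k+1}$. As $\chi\ge1$, the claim follows by induction, upwards in $j$ and downwards in $k$.
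\end{proof}

\subsection{Proof of the remainder bound}\label{ssect-tree}

We use the tree-graph inequalities of Aizenman and Newman \cite[Proposition 4.1]{AN}; see also \cite[Section 6.3]{Grim}. They are standard consequences of the van den Berg--Kesten inequality, and hold for every $p$. They state that, for vertices $x_0,\dots,x_3$, not necessarily distinct,
\begin{align}
\P_p\big(x_1,x_2\in\C(x_0)\big)&\le\sum_zT(x_0,z)\,T(z,x_1)\,T(z,x_2),\label{e:tg3}\\
\P_p\big(x_1,x_2,x_3\in\C(x_0)\big)&\le\sum_{i=1}^3\sum_{w,z}T(x_0,w)\,T(w,x_i)\,T(w,z)\prod_{j\in\{1,2,3\}\setminus\{i\}}T(z,x_j).\label{e:tg4}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop-rem}]
For a $k$-flat $F$ put $h_F:=T\one_F$. By the symmetry of $T$,
\[
\sum_zh_F(z)^2=\sum_{x\in F}(T^2\one_F)(x)\le n^kb_{2,k}.
\]
Take $x_0=o$ in \eqref{e:tg3} and \eqref{e:tg4}. Averaging over $o$ replaces the factor $T(o,\cdot)$ by $\chi/V$. Summing the other points over a plane and over a line, respectively, we get
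\begin{align*}
\E[X_\pi^2]&\le\frac\chi V\sum_zh_\pi(z)^2\le\frac\chi V\,n^2b_{2,2},\\
\E[X_\ell^3]&\le\frac{3\chi}V\sum_{w,z}h_\ell(w)\,T(w,z)\,h_\ell(z)^2
=\frac{3\chi}V\sum_z(T^2\one_\ell)(z)\,h_\ell(z)^2\le\frac{3\chi}V\,n\,b_{2,1}^2.
\end{align*}
There are $dV/n$ lines and $\binom d2V/n^2$ planes, so Lemma~\ref{lem-flat} gives
\[
\frac R\chi\le3d\,b_{2,1}^2+\binom d2b_{2,2}
=O\Big(1+n^2\Big(\frac{\chi^2}V\Big)^2+n^2\,\frac{\chi^2}V\Big).
\]
For $\chi^2\le V$ the right-hand side is $O(1+n^2\chi^2/V)$, as required.
\end{proof}

\end{document}
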